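\documentclass[reqno]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\sdepth}{sdepth}
\DeclareMathOperator{\spdim}{spdim}
\DeclareMathOperator{\ord}{ord}
\newcommand{\K}{\Bbbk}
\newcommand{\fa}{\mathfrak a}\newcommand{\fb}{\mathfrak b}
\newcommand{\fe}{\mathfrak e}\newcommand{\fI}{\mathfrak i}
\newcommand{\fj}{\mathfrak j}\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fo}{\mathfrak o}\newcommand{\fu}{\mathfrak u}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

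\title{Stanley depth functions of powers of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The depth of the powers of a monomial ideal $I\subseteq S$ is eventually constant, and Herzog conjectured the same for the Stanley depth. We determine which functions actually occur. Up to an additive constant, a function $f$ has the form $k\mapsto\sdepth(S/I^k)$ if and only if it is bounded and each set $\{k\mid f(k)\ge j\}$ can be recognized in nondeterministic time polynomial in $k$. In particular, the oscillation can be arbitrarily large. For the ideals $I^k$ themselves, we show that the Stanley depth can switch between two consecutive values according to any such set. Both constructions use the repeated blocks in the staircase of a power as the cells of a computation.
\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a monomial ideal in a polynomial ring $S$ over a field $\K$. By a theorem of Brodmann~\cite{Br}, the depth of $S/I^k$ is constant for large $k$. Herzog and Hibi~\cite{HH} conjectured that depth functions obey no other restriction, and H\`a, Nguyen, Trung and Trung~\cite{HNTT} proved this.

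Much less is known about the Stanley depth. Herzog~\cite[Conjecture~59]{He} conjectured that it also becomes constant. The survey~\cite{SF1} records the conjecture both for $I^k$ (Conjecture~2.7) and for $S/I^k$ (Section~4.1), and describes it as widely open. It holds for complete intersections by work of Cimpoea\c{s}~\cite{Ci}. Seyed Fakhari~\cite{SF2} proved the analogue for symbolic powers of squarefree ideals, which covers normally torsion-free squarefree ideals.

The aim of this paper is to solve the problem of Herzog and Hibi for the Stanley depth, up to an additive constant. We say that a set $\Sigma$ of positive integers is in \emph{unary NP} if a nondeterministic Turing machine recognizes $k\in\Sigma$ in time polynomial in $k$.

Theorem~\ref{thm:quotient} states that an integer-valued function $f$ satisfies
\[
\sdepth(S/I^k)=f(k)+c\qquad\text{for all }k\ge1,
\]
for some monomial ideal $I$ and some constant $c$, exactly when $f$ is bounded and all sets $\{k\mid f(k)\ge j\}$ are in unary NP. Thus Herzog's conjecture fails even if a fixed additive error is allowed.

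Theorem~\ref{thm:ideal} disproves the conjecture for the ideals $I^k$. For each $\Sigma$ in unary NP it gives $I$ and $c$ such that $\sdepth(I^k)$ equals $c$ for $k\in\Sigma$ and $c-1$ otherwise. As a consequence, it is undecidable whether either sequence stabilizes (Corollary~\ref{cor:undecidable}).

Our starting point is the work of Rath and Rissner~\cite{RR}. They show that the staircase of $(x^u,y^v)^kJ$ consists of two fixed end pieces with one block repeated between them, and they assemble all large powers of a bivariate monomial ideal from such pieces. We use this picture in two ways. A fixed end piece lets us embed a family $A^k\fb$ into the powers of a single ideal. The repeated blocks of $A^k\fb$ then serve as tiles, and a good Stanley decomposition amounts to a tiling that matches the boundary.

Encoding satisfiability in the Stanley depth of a single ideal has a precedent in Woodroofe's proof that partitionability is NP-complete~\cite{Wo}. Here one ideal has to encode infinitely many formulas. A further difficulty is that any single constraint can be evaded at the price of one dimension. To obtain larger jumps we run many copies of a formula and force one Stanley space to pay for several of them.

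Section~\ref{sec:prelim} collects facts on Stanley spaces and a counting lemma. Section~\ref{sec:stair} relates powers, staircase factors and Boolean formulas. Sections~\ref{sec:quot} and~\ref{sec:ideal} treat quotients and ideals, respectively, and Section~\ref{sec:ex} gives examples.

Our ideals have many variables, and we do not control the constant $c$. We leave open whether $\sdepth(I^k)$ can oscillate by more than one.

\section{Preliminaries}\label{sec:prelim}

We identify a monomial ideal with its set of monomials, and a quotient $L/L'$ with $L\setminus L'$.

\begin{definition}
A \emph{Stanley space} is a set $u\K[Z]$, where $u$ is a monomial and $Z$ is a set of variables. The elements of $Z$ are its \emph{directions}, and it \emph{misses} all other variables. A \emph{Stanley decomposition} of a set $Q$ of monomials is a finite partition into Stanley spaces.

We write $\sdepth Q\ge t$ if there is a decomposition whose spaces all have at least $t$ directions. We write $\spdim Q\le p$ if there is one whose spaces all miss at most $p$ variables. Once a decomposition is fixed, $E(x)$ denotes the space containing $x$.
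\end{definition}

So $\sdepth Q+\spdim Q$ is the number of variables. Adjoining variables does not change $\spdim$.

\begin{fact}\label{fact}
\begin{enumerate}
\item A Stanley space is closed under greatest common divisors. Its intersection with a set $M\K[Y]$ is empty or is a Stanley space that misses no additional variable of $Y$. Hence $\spdim$ does not increase when we take the colon by a monomial or set variables to zero.
\item Let $M_1,\dots,M_s\ne1$ be pairwise coprime monomials, and let $\ord_M(a)$ be the largest $e$ with $M^e\mid a$. If membership in $Q$ depends only on the numbers $\min\{\ord_{M_i}(a),B\}$ for some $B$, then $\spdim Q\le s$. In particular, finite Boolean combinations of Stanley spaces have Stanley decompositions.
\item $\spdim$ is subadditive on products of sets in disjoint variables.
\item (Shen~\cite{Sh}, extending~\cite{BHKTY}.) An ideal generated by $s$ pairwise coprime monomials $\neq 1$ has $\spdim=\lfloor s/2\rfloor$.
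\end{enumerate}
For (2), sort the monomials not divisible by $M$ by the first variable whose exponent is too small, and by that exponent. Each class misses one variable.
\end{fact}

The next lemma refines the usual count behind the lower bound in (4).

\begin{lemma}\label{lem:count}
Fix a Stanley decomposition of $Q$. Let $\tau_0,\dots,\tau_{2w}\ne1$ be pairwise coprime monomials with $a\tau_i\in Q$. Let $c_i$ be the number of variables of $\tau_0\cdots\tau_{2w}$ missed by $E(a\tau_i)$, and let $e$ be the number of $i$ with $a\notin E(a\tau_i)$. Then $\sum c_i\ge we$.

If $e=2w+1$ and all $c_i\le w$, then all $c_i=w$. In that case, for any $i,j$, one of $E(a\tau_i)$ and $E(a\tau_j)$ has all variables of $\tau_i\tau_j$ as directions.
\end{lemma}

\begin{proof}
Put $N=2w+1$. The $N-e$ spaces that contain $a$ coincide, and this space misses a variable of each of the other $e$ monomials. The remaining $e$ spaces are distinct, since a space containing $a\tau_i$ and $a\tau_j$ contains $a$. Two of them cannot both contain $a\tau_i\tau_j$, so one misses a variable of the other's monomial. Hence
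\[
\textstyle\sum c_i\ge (N-e)e+\binom e2\ge we.
\]
In the last case equality holds. Then each pair accounts for exactly one missed variable of $\tau_0\cdots\tau_{2w}$, and no other such variable is missed.
\end{proof}

\begin{corollary}\label{cor:average}
Let $T_1,\dots,T_s$ be sets of pairwise coprime monomials $\ne1$ with $|T_j|=2w_j+1$, where different sets involve different variables. Suppose that all \emph{test points} $x=a\tau_1\cdots\tau_s$ with $\tau_j\in T_j$ lie in $Q$. Say that $x$ \emph{descends in $T_j$} if $x/\tau_j\in E(x)$.

For a uniformly random test point, the expected number of variables of $T_j$ missed by $E(x)$ is at least $w_j\cdot\Pr[x\text{ does not descend in }T_j]$.
\end{corollary}

\begin{proof}
Fix all factors except $\tau_j$ and apply Lemma~\ref{lem:count}.
\end{proof}

\section{The role of staircase factors}\label{sec:stair}

The powers of $(W^3,WV^2,V^3)$ have a single gap, which stays at one end of the staircase. We fill it with an ideal of our choice. Herzog and Hibi~\cite[Theorem~4.1]{HH} use a similar device.

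\begin{lemma}\label{lem:gap}
Let $A$ and $\fe$ be monomial ideals generated in a set $\mathcal X$ of variables. Let $W,V\ne1$ be coprime monomials in the other variables, and let $\fb$ be a monomial ideal with $V\fe^2\subseteq\fb\subseteq\fe$. Put
\[
I=A\cdot\big((W^3)+W^2V\fb+WV^2\fe^2+V^3\fe^3\big),\qquad \fb'=\fb+(W).
\]
Then for all $k\ge1$,
\[
\spdim(A^k\fb')\le\spdim(I^k)\le\max\{\spdim(A^k\fb'),\,|\mathcal X|+2\}.
\]
The same inequalities hold for $S/A^k\fb'$ and $S/I^k$.
\end{lemma}

\begin{proof}
Let $M=W^{3k-1}V$. Every $j\ne1$ with $0\le j\le3k$ is a sum of $k$ numbers from $\{0,2,3\}$. Since $\fb\subseteq\fe$, we get
\[
I^k=A^k\Big(M\fb+\sum_{j\ne1}W^{3k-j}V^j\fe^j\Big).
\]
Thus $I^k:M=A^k\fb'$, because $V^{j-1}\fe^j\subseteq\fb$ for $j\ge2$. Outside the ideal $(M)$, membership in $I^k$ depends only on $\ord_W$, $\ord_V$ and the exponents of the variables in $\mathcal X$. Apply Fact~\ref{fact}(1) and (2).
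\end{proof}

It therefore suffices to study families $A^k\fb$. We now describe their repeated blocks.

\begin{notation}\label{not:position}
Fix $r\ge2$ and \emph{position variables} $x_0,x_0',\dots,x_r,x_r'$, which generate an ideal $\fm$. Put
\[
X_i=x_ix_i',\qquad A=(X_0,\dots,X_r),\qquad \Delta_k=\{g\in\mathbb Z_{\ge0}^{r+1}\mid |g|=k\}.
\]
Write $\nu_i=\ord_{X_i}$ and call $\sum_i\nu_i(a)$ the \emph{level} of $a$. So $a\in A^n$ if and only if its level is at least $n$.
\end{notation}

\begin{definition}
A \emph{pattern} is one of the following families of disjoint Stanley spaces in the position variables, called \emph{cells}. The indices $i\ne j$ are fixed, while $g\in\Delta_k$ and $h\in\Delta_{k+1}$ vary.
\[
\begin{array}{llll}
\text{(P1)}&\text{the points }X^h,&\fu=A,&\fu'=\fm A;\\
\text{(P2)}&\text{the points }X^gx_ix_j',&\fu=(x_ix_j'),&\fu'=\fm\fu;\\
\text{(P3)}&\text{the points }X^h\text{ with }h_i=0,&\fu=A,&\fu'=\fm A+(X_i);\\
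\text{(P4)}&X^gx_i\K[x_0',\dots,x_r'],&\fu=(x_i),&\fu'=(x_0,\dots,x_r)\fu;\\
\text{(P5)}&X^gx_j'\K[x_0,\dots,x_r],&\fu=(x_j'),&\fu'=(x_0',\dots,x_r')\fu.
\end{array}
\]
\end{definition}

In each case the cells partition $A^k\fu\setminus A^k\fu'$ and are disjoint from $A^{k+2}$. A position variable that is not a direction of the cells multiplies $\fu$ into $\fu'$.

\begin{definition}
A \emph{periodic formula} $\Phi$ of dimension $r$ consists of finitely many \emph{variable types}, each with a pattern (P1) or (P2), and finitely many \emph{clause types}. A clause type has a pattern and one to three literals in distinct variable types.

We require that each cell $b\K[D]$ of a clause type contain exactly one point of the variable type of each literal $\lambda$. This point must be $by_\lambda$, where $y_\lambda$ is $1$ or a variable, and these variables must differ for different literals.

The formula $\Phi_k$ has one Boolean variable for each point of each variable type, and one clause for each cell of each clause type.
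\end{definition}

\begin{proposition}\label{prop:formula}
Let $\Sigma$ be in unary NP. For every sufficiently large even $r$ there is a periodic formula $\Phi$ of dimension $r$ such that, for all $k\ge 1$, $\Phi_k$ is satisfiable if and only if $k\in\Sigma$.
\end{proposition}

\begin{proof}
Put $n=k+1$. We first construct a colouring problem on $\Delta_n$, with finitely many colours and rules that do not depend on $k$. A rule may concern one point, one point on a wall $h_i=0$, or two neighbours $h$ and $h+e_i-e_j$.

Let $m=\lceil n/4\rceil$. The word $1^m$ followed by the residue of $n$ modulo $4$ determines $k$. For large $c$, some nondeterministic one-tape machine accepts this word exactly when $k\in\Sigma$, and does so within $m^{c-1}$ steps once $m$ is large.

We use the standard encoding of computations by tiles~\cite{vEB}. It has matching conditions for adjacent tiles and conditions on the four sides of a rectangle. A tiled rectangle whose bottom row spells the input is an accepting computation. Conversely, for large $m$, an accepted input can be tiled on every rectangle with sides at least $2m^{c-1}$.

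Let $r=2c$ and write $h=(h_0,u,v)$ with $u,v\in\mathbb Z_{\ge0}^c$. A colour has four layers.

(i) \emph{Counters.} The colour records $h_i\bmod4$ and $\min\{h_i,n_0\}$ for all $i$, where $n_0$ is a large constant. Wall and neighbour rules enforce this. Each colour then determines $n\bmod 4$, the walls containing the point, and whether $n<n_0$. If $n<n_0$, it determines $n$. In that case we admit the colour exactly when $k\in\Sigma$, and impose no further rules.

(ii) \emph{The number $m$.} A signal starts at $u=v=0$ and repeats the steps $e_1-e_0,\ e_2-e_0,\ e_2-e_0,\ e_2-e_0$ until $h_0=0$. It ends at a point with $h_1=m$. Every point also carries a symbol $<$, $=$ or $>$, which is unchanged by moves that fix $h_1$. When $h_1$ increases by one, $<$ becomes $<$ or $=$, and the other two symbols become $>$. We require the symbol $=$ where the signal ends. The symbol then compares $h_1$ with $m$.

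(iii) \emph{Tape and time.} Each point carries a label that depends only on $u$; this is enforced along the moves that fix $u$. The label is ``off'', or it gives pointers from $u$ to at most one successor and at most one predecessor among the points $u\pm e_i$. Pointers must be reciprocal. The point $u=0$ is on and has no predecessor. On the first axis, points with symbol $<$ have successor $u+e_1$. A second label, depending only on $v$, obeys the same rules except the last one. Where both labels are on, we require that both successors, if present, lie in $\Delta_n$. Following successors from $0$ therefore gives two simple paths whose product lies in $\Delta_n$.

(iv) \emph{Tiles.} Points where both labels are on carry tiles, which must match along the successor pointers. The side conditions apply where $u=0$, where $v=0$, and where a successor is absent. In the row $v=0$ the input is written on the first axis, with $1$ at the symbols $<$ and the residue of $n$ at the symbol $=$. All other entries of this row are blank.

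An admissible colouring with $n\ge n_0$ contains an accepting computation. Conversely, let $k\in\Sigma$ and $m'=\lfloor m/c\rfloor$. For both paths take a snake path through the box $[0,m]\times[0,m']^{c-1}$ that starts along the first axis. If $n_0$ is large, the path has at least $2m^{c-1}$ points and $|u|+|v|\le4m-2m'\le n$. So an admissible colouring exists.

It remains to write the rules as clauses. Encode the colour of $h$ by Boolean variables at $X^h$. At each point $X^gx_ix_j'$ place copies of the variables at $X^{g+e_i}$ and $X^{g+e_j}$. The copies are enforced by two-literal clauses on the cells (P4) and (P5). For example, the cell with base $b=X^gx_i$ contains exactly the two relevant points $bx_i'$ and $bx_j'$.

Every rule is now a condition at a single point. With auxiliary variables at that point, it can be written with three-literal clauses. A wall rule is made conditional on an auxiliary variable, which a one-literal clause with pattern (P3) sets to true.
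\end{proof}

\section{Stanley depth functions of quotients}\label{sec:quot}

The constructions in this section and the next share the following frame.

\begin{convention}\label{conv}
Let $R$ be a polynomial ring in position variables and further variables, called \emph{$z$-variables}. Let $A$ be a monomial ideal in the position variables, and let $\fo$ be a monomial ideal of $R$.

For each of finitely many \emph{types} $\gamma$ we are given monomial ideals $\fu_\gamma'\subseteq\fu_\gamma$ in the position variables and $\fj_\gamma,\fn_\gamma$ in the $z$-variables. We assume $\fj_\beta\subseteq\fn_\gamma$ for $\beta\ne\gamma$. For a given $t\ge2$ put $S=R[w_1,\dots,w_{2t}]$ and
\[
\fj=\fo+\sum_\gamma\fu_\gamma\fj_\gamma,\qquad
\fI=\fo+\sum_\gamma(\fu_\gamma'+\fu_\gamma\fn_\gamma)\fj_\gamma,\qquad
\fa=\fI+\fj\cdot(w_1,\dots,w_{2t}).
\]
The monomials of $R$ in $A^k\fj\setminus A^k\fI$ are called \emph{required}.
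\end{convention}

\begin{remark}\label{rem:required}
\begin{enumerate}
\item Suppose a monomial of $R\setminus A^k\fo$ has position part outside $A^k\fu_\gamma'$ and $z$-part outside $\fn_\gamma$. Then it is not in $A^k\fI$, because $\fj_\beta\subseteq\fn_\gamma$ for $\beta\neq\gamma$.
\item A required monomial has, for a unique type $\gamma$, position part in $A^k\fu_\gamma\setminus A^k\fu_\gamma'$ and $z$-part in $\fj_\gamma\setminus\fn_\gamma$. Its product with any $w_i$ lies in $A^k\fa$.
\end{enumerate}
\end{remark}

The variables $w_i$ take care of all monomials that are not required.

\begin{lemma}\label{lem:free}
Let $U\subseteq R\setminus A^k\fI$ contain all required monomials, and let $\sdepth U\ge t'$ with $t'\le t$. Then $\sdepth(S/A^k\fa)\ge t'$. If $U\subseteq A^k$, then also $\sdepth(A^k/A^k\fa)\ge t'$.
\end{lemma}

\begin{proof}
The set $S\setminus A^k\fa$ is the disjoint union of
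\[
U,\qquad \big(R\setminus(A^k\fj\cup U)\big)\times\K[w_1,\dots,w_{2t}],\qquad (U\setminus A^k\fj)\times(w_1,\dots,w_{2t}).
\]
The last two sets have Stanley depth at least $t$ by Fact~\ref{fact}. For the second statement, replace $R$ by $A^k$.
\end{proof}

\begin{notation}\label{not:d}
Let $G\ge1$, and let $d$ be a function with values in $\{0,\dots,G\}$ such that the sets $\{k\mid d(k)<j\}$ are in unary NP for $1\le j\le G$. Choose an even $r\ge6G^2$ and periodic formulas $\Phi^j$ of dimension $r$ for these sets.

Take $12G^2$ disjoint copies of the variables of Notation~\ref{not:position}, called \emph{blocks}. Write $A_l$ for the ideal $A$ of block $l$. In this section, $A=\prod_lA_l$.
\end{notation}

\begin{definition}\label{def:types}
Each type $\gamma$ owns the following $z$-variables: a \emph{marker} $\mu_\gamma$, some \emph{triples} of variables, and some padding variables. There are three kinds of types.
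\begin{enumerate}
\item For each $j$, each block $l$ and each variable type of $\Phi^j$ there is a \emph{switch} $\alpha$. It is \emph{active} in block $l$, with the pattern of that variable type. It owns $G$ triples labelled true and $G$ triples labelled false.
\item A \emph{test} $\pi$ is given by the following data:
\begin{itemize}
\item a number $j$ and a set $T$ of $j$ blocks;
\item a clause type of $\Phi^j$ for each $l\in T$;
\item for each literal $\lambda$ of the clause type in block $l$, a triple $\sigma_\lambda$ whose label falsifies $\lambda$, owned by the switch $\alpha_\lambda$ of the variable type of $\lambda$ in block $l$;
\item a copy number between $1$ and $6G^2$.
\end{itemize}
The test is active in the blocks of $T$, with the patterns of its clause types. It owns one triple $\tau_\lambda$ for each of its $n_\pi$ literals.
\item One further type $\gamma_0$ has no active blocks and no triples.
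\end{enumerate}
The set $Z_\gamma$ contains the directions of the patterns in the active blocks, all variables of the other blocks, and the variables owned by $\gamma$. In addition, for each literal $\lambda$ of a test $\pi$:
\begin{itemize}
\item $Z_\pi$ contains the marker of $\alpha_\lambda$ and all its triples except $\sigma_\lambda$;
\item $Z_{\alpha_\lambda}$ contains the marker of $\pi$ and all its triples except $\tau_\lambda$.
\end{itemize}
We choose $t$ large and pad so that
\[
|Z_\alpha|=t+G,\qquad |Z_\pi|=t+n_\pi-j,\qquad |Z_{\gamma_0}|=t.
\]
Let $\fj_\gamma$ be $\mu_\gamma$ times the product of the ideals generated by the triples of $\gamma$. Let $\fn_\gamma$ be generated by the $z$-variables outside $Z_\gamma$. With $\fu_l'\subseteq\fu_l$ the ideals of the pattern in an active block $l$, put
\[
\fu_\gamma=\prod_l\fu_l,\qquad \fu_\gamma'=\sum_l\fu_l'\prod_{l'\ne l}\fu_{l'},
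\]
where $l$ and $l'$ run over the active blocks. Finally, $\fo=(v_1,v_2)$ for two more $z$-variables.
\end{definition}

For $\beta\ne\gamma$, either $\mu_\beta$ or an entire triple of $\beta$ lies outside $Z_\gamma$. So Convention~\ref{conv} applies. In any Stanley decomposition of $S/A^k\fa$, the space through a required monomial of type $\gamma$ has all its directions in $Z_\gamma$.

\begin{proposition}\label{prop:lower}
$\sdepth(S/A^k\fa)\ge t-d(k)$.
\end{proposition}

\begin{proof}
For each type $\gamma$ and each choice of a cell in every active block, we will \emph{release} some triples of $\gamma$. We then form the following \emph{region}. Its monomials lie in the chosen cells in the active blocks and are arbitrary in the other blocks. Their $z$-part involves only variables of $Z_\gamma$, and is divisible by $\mu_\gamma$ and by a variable of each unreleased triple.

By Remark~\ref{rem:required}, the regions avoid $A^k\fI$ and cover the required monomials. By Fact~\ref{fact}, a region with $e$ unreleased triples has Stanley depth at least $|Z_\gamma|-e$.

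Regions of the same type are disjoint. Because of the markers, regions of different types can meet only if the types are $\pi$ and $\alpha_\lambda$ for some literal $\lambda$ of $\pi$. In that case both $\sigma_\lambda$ and $\tau_\lambda$ must be released, and the point of the switch must lie in the cell of the test.

If $j>d(k)$, fix a satisfying assignment of $\Phi^j_k$. Each switch releases the $G$ triples labelled with the value of its variable. Each test releases, in each of its $j$ blocks, the triple $\tau_\lambda$ of one true literal. The corresponding $\sigma_\lambda$ is then not released. So these regions are disjoint and have Stanley depth at least $t$.

If $j\le d(k)$, the switches release their true triples and the tests release nothing. These regions are disjoint and have Stanley depth at least $t-j$. Now apply Lemma~\ref{lem:free}.
\end{proof}

\begin{proposition}\label{prop:upper}
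$\sdepth(S/A^k\fa)\le t-d(k)$.
\end{proposition}

\begin{proof}
The type $\gamma_0$ gives the bound $t$. So let $j=d(k)\ge1$; then $\Phi^j_k$ is unsatisfiable. Suppose that there is a decomposition whose spaces all have more than $t-j$ directions. A space through a required monomial of a switch $\alpha$ then misses at most $2G-1$ variables of $Z_\alpha$. We call these variables \emph{dropped}.

\emph{Step 1: every switch takes a value.} Fix a block $l$ and a variable of $\Phi^j_k$, with switch $\alpha$ and point $a$. Apply Corollary~\ref{cor:average} to the monomial $a\mu_\alpha$ and the following sets:
\begin{itemize}
\item the $2G$ triples of $\alpha$, each with $w=1$;
\item for every other block, its set $\{X_0^k,\dots,X_r^k\}$, with $w=r/2\ge2G$.
\end{itemize}
All test points are required. So for some test point, the weights $w$ of the sets in which it does not descend add up to at most $2G-1$. It therefore descends in all other blocks and in some triple $\sigma$.

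Taking greatest common divisors, we obtain a space that contains a monomial $a\mu_\alpha\rho$, where $\rho$ is a product of variables from triples of $\alpha$ other than $\sigma$. We assign the label of $\sigma$ to the variable.

\emph{Step 2: the choice of a test.} In each block $l$ this assignment violates a clause, say with cell $b_l\K[D_l]$. For each of its literals $\lambda$, Step~1 provides a triple $\sigma_\lambda$ falsifying $\lambda$ and a space
\[
E_\lambda\ni b_ly_\lambda\mu_{\alpha_\lambda}\rho_\lambda .
\]
Draw an arrow from $l$ to $l'\neq l$ if one of these spaces drops a variable of block $l'$. All out-degrees are less than $6G$, so the underlying graph is $12G$-colourable. Hence there is a set $T$ of $j$ blocks with no arrows between them.

The spaces $E_\lambda$ belonging to blocks in $T$ drop fewer than $6G^2$ variables in total. Among the copies of the test given by $T$, these clause types and these $\sigma_\lambda$, we can thus choose a test $\pi$ that owns no dropped variable. Likewise, in each block outside $T$ we choose a monomial $X_i^k$ that involves no dropped variable. Let $b$ be the product of $\mu_\pi$, these monomials, and the $b_l$ with $l\in T$.

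\emph{Step 3: the test pays for each literal.} Consider the test points $x=b\prod_\lambda s_\lambda$ with $s_\lambda\in\tau_\lambda$. They are required. Let $Y_\lambda$ consist of $\mu_{\alpha_\lambda}$, the triples of $\alpha_\lambda$ other than $\sigma_\lambda$, and $y_\lambda$ if it is a variable. The sets $Y_\lambda$ and $\tau_\lambda$ are pairwise disjoint subsets of $Z_\pi$.

We claim that if $x$ descends in $\tau_\lambda$, then $E(x)$ misses a variable of $Y_\lambda$. Otherwise $E(x)$ contains
\[
(x/s_\lambda)\cdot y_\lambda\mu_{\alpha_\lambda}\rho_\lambda
=\big(b_ly_\lambda\mu_{\alpha_\lambda}\rho_\lambda\big)\cdot x/(s_\lambda b_l),
\]
where $l$ is the block of $\lambda$. By Step~2, all variables of the last factor are directions of $E_\lambda$. Hence $E(x)=E_\lambda$. But $s_\lambda\notin Z_{\alpha_\lambda}$, so no monomial of $E_\lambda$ is divisible by $s_\lambda$. This proves the claim.

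By the claim and Corollary~\ref{cor:average}, $E(x)$ misses on average at least one variable of $\tau_\lambda\cup Y_\lambda$, for every $\lambda$. So some $E(x)$ has at most $|Z_\pi|-n_\pi=t-j$ directions, a contradiction.
\end{proof}

\begin{theorem}\label{thm:quotient}
Let $\K$ be a field and let $f$ be an integer-valued function on the positive integers. The following are equivalent:
\begin{enumerate}
\item There are a polynomial ring $S$ over $\K$, a proper monomial ideal $I\subseteq S$ and an integer $c$ with $\sdepth(S/I^k)=f(k)+c$ for all $k\ge1$.
\item The function $f$ is bounded, and $\{k\mid f(k)\ge j\}$ is in unary NP for every $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Boundedness is clear. Let $B$ bound the exponents in the generators of $I$, and let $P_k$ be the set of monomials outside $I^k$ with all exponents at most $kB$. By~\cite[Corollary~2.5]{HVZ}, $\sdepth(S/I^k)\ge t$ holds exactly when $P_k$ has a partition into divisibility intervals whose upper ends each have at least $t$ exponents equal to $kB$. For fixed $I$, we can compute $P_k$ and check such a partition in time polynomial in $k$.

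(2)$\Rightarrow$(1). Let $M$ be an upper bound for $f$, and use $d=M-f$ in Notation~\ref{not:d}. By Propositions~\ref{prop:lower} and~\ref{prop:upper}, $\sdepth(S/A^k\fa)=t-d(k)$.

Apply Lemma~\ref{lem:gap} with $\fb=\fa$, $\fe=S$, $W=v_1$ and $V=v_2$, where $\mathcal X$ is the set of position variables. Then $\fb'=\fa$. Since $S$ has at least $|\mathcal X|+2+2t$ variables, $\spdim(S/A^k\fa)\ge|\mathcal X|+2$. So $\sdepth(S/I^k)=f(k)+t-M$.
\end{proof}

\section{Stanley depth functions of ideals}\label{sec:ideal}

The spaces in a decomposition of an ideal can extend in every direction. We first encode a formula in a quotient of two ideals. We then remove the denominator in steps, replacing it by spaces that obstruct the same directions.

Throughout this section we fix a periodic formula $\Phi$, and $A$ is as in Notation~\ref{not:position}.

\begin{definition}
The types $\gamma$ are the variable types and clause types of $\Phi$. Let $\fu_\gamma'\subseteq\fu_\gamma$ be the ideals and $D_\gamma$ the directions of their patterns.

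The \emph{options} of a variable type are its two truth values, and those of a clause type are its literals. A literal \emph{conflicts} with the truth value of its variable type that falsifies it, and vice versa.

Each option $o$ has $z$-variables $a_o$ and $q_o$. Each type has a marker $\mu_\gamma$ and its own padding variables. The set $H_\gamma$ consists of $\mu_\gamma$, the padding, and those $a_o$ for which $o$ is an option of $\gamma$ or conflicts with one. We pad so that $|D_\gamma\cup H_\gamma|=t-1$.

With $o$ running over the options of $\gamma$, put
\[
Z_o=D_\gamma\cup H_\gamma\cup\{q_o\},\qquad m_\gamma=\mu_\gamma\prod_o a_o,\qquad \fj_\gamma=(m_\gamma)+\sum_o(a_oq_o).
\]
Let $\fn_\gamma$ be generated by the $z$-variables that lie in none of these $Z_o$, and by the products $q_oq_{o'}$ with $o\ne o'$. Apply Convention~\ref{conv} with $\fo=A^2$, and put $p=\dim S-t=\dim R+t$.
\end{definition}

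\begin{proposition}\label{prop:relative}
If $\Phi_k$ is satisfiable, then $\spdim(A^k/A^k\fa)\le p$. Otherwise $\spdim(A^k/A^k\fa)=p+1$.
\end{proposition}

\begin{proof}
For each cell $b\K[D_\gamma]$ and each option $o$ of $\gamma$, put
\[
J=bm_\gamma\K[D_\gamma\cup H_\gamma],\qquad C_o=ba_oq_o\K[Z_o],\qquad F_o=ba_o\K[Z_o]\supseteq J\cup C_o.
\]
By Remark~\ref{rem:required}, these spaces lie in $A^k\setminus A^k\fI$, and the spaces $J$ and $C_o$ partition the required monomials. So Lemma~\ref{lem:free} gives the bound $p+1$.

We have $C_o\cap F_{o'}=\emptyset$ for $o\ne o'$. Two types have at most one conflicting pair of options. Hence spaces $F_o$ and $F_{o'}$ of different types meet exactly when their cells meet and $o$ conflicts with $o'$. So $\Phi_k$ is satisfiable if and only if we can choose an option for each cell such that the chosen $F_o$ are disjoint. In that case we take $F_o$ for the chosen options and $C_o$ for all others, and Lemma~\ref{lem:free} gives the bound $p$.

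Conversely, take a decomposition whose spaces all have at least $t$ directions. Then $E(ba_oq_o)$ has direction set $Z_o$ for every option $o$, and $E(bm_\gamma)$ has direction set $Z_o$ for some option $o$. For this option both spaces contain $bm_\gamma q_o$, so they coincide. They therefore contain the greatest common divisor $ba_o$, and hence $F_o$. The spaces $F_o$ chosen in this way are disjoint, because different options have different direction sets.
\end{proof}

\begin{definition}
A pair $L'\subseteq L$ of monomial ideals is a \emph{layer of codimension $c$} if there is a set $Y$ of $c$ variables such that $YL\subseteq L'$, and $L\setminus L'$ is a finite disjoint union, possibly empty, of Stanley spaces that miss exactly $Y$.
\end{definition}

\begin{lemma}\label{lem:chain}
There are monomial ideals $A^2=\fl_0\subseteq\dots\subseteq\fl_s=\fa$ such that each $A^k\fl_{i-1}\subseteq A^k\fl_i$ is a layer whose codimension is at most $p$ and does not depend on $k$.
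\end{lemma}

\begin{proof}
Let $B\ge1$ bound the exponents in the generators of $\fI$. Consider the monomials $X^eu\in\fI$ of $R$ with $|e|\le1$, $u\notin A$, and all exponents of $u$ at most $B$. Add them to $A^2$ one at a time: first those with $|e|=1$, then those with $e=0$, each group by decreasing degree. The result is $\fI$.

In the step that adds $X^eu$, let $Y$ be the set of variables of $R$ whose exponent in $u$ is less than $B$. Let $Z$ consist of the other variables of $S$. For $y\in Y$, the monomial $yX^eu$ lies in $A^2$ or was added earlier. So all new monomials lie in the spaces $X^{g+e}u\K[Z]$ with $g\in\Delta_k$.

On such a space, $(\nu_0,\dots,\nu_r)$ is constantly $g+e$. So these spaces are disjoint and avoid $A^{k+2}$. Suppose a monomial of such a space is divisible by $X^{g'+e'}u'$, where $g'\in\Delta_k$ and $X^{e'}u'$ was added earlier. Then $g'+e'=g+e$ and $u'\mid u$, so the whole space lies in the previous ideal. Thus the step is a layer of codimension $|Y|\le\dim R$.

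Next, for $l=1,\dots,2t$ in turn, add the ideals $\fu_\gamma a_oq_ow_l$ one at a time, and then the ideals $\fu_\gamma m_\gamma w_l$. The new monomials form the spaces $C_o$, respectively $J$, times $w_l\K[w_l,\dots,w_{2t}]$. Each missed variable leads into the previous ideal. The codimension is at most $(\dim R-t+1)+(2t-1)=p$.
\end{proof}

\begin{lemma}\label{lem:layer}
Let $L'\subseteq L$ be a layer of codimension $c\le p$, and let $N\supseteq L$ be a monomial ideal. With new variables $\eta,\zeta_0,\dots,\zeta_{2(p-c)}$, put
\[
N^+=L'+L\cdot(\zeta_0,\dots,\zeta_{2(p-c)})+\eta\zeta_0N.
\]
Then $\spdim(N^+/L')\le\max\{p,\spdim(N/L)\}$. If $\spdim(N^+/L')\le p$, then $\spdim(N/L)\le p$.
\end{lemma}

\begin{proof}
The set $N^+\setminus L'$ is the disjoint union of $(L\setminus L')\cdot(\zeta_0,\dots,\zeta_{2(p-c)})$ and $\eta\zeta_0(N\setminus L)$. So the first claim follows from Fact~\ref{fact}.

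Now take a decomposition in which every space misses at most $p$ variables. Let $a\in L\setminus L'$ be a monomial in the old variables, so that $a\notin N^+$. Each $E(a\zeta_i)$ misses $Y$. By Lemma~\ref{lem:count}, it also misses exactly $p-c$ of the variables $\zeta_j$. Hence $\eta$ is a direction of $E(a\zeta_0)$.

Suppose a space contains $a\eta\zeta_0$ and $b\eta\zeta_0$, where $b\in N\setminus L$ is a monomial in the old variables. This space is $E(a\zeta_0)$, so it contains $\gcd(a,b)\zeta_0$. But that monomial is not in $N^+$. Therefore, restricting to $\eta\zeta_0$ times the old polynomial ring gives a decomposition of $N\setminus L'$ in which $N\setminus L$ is a union of spaces.
\end{proof}

It remains to remove the denominator $A^{k+2}$. Its staircase needs extra generators along the boundary.

\begin{notation}
Put $\ell=(r+1)^2$, $n=k+2+\ell$ and $X^*=(X_0\cdots X_r)^{r+1}$. With new variables $\eta$ and $\zeta_j$, let
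\[
T_0=\{X_1,\dots,X_r,\zeta_0,\dots,\zeta_{2p-r}\},\qquad
T_i=\{X_i,\dots,X_r,\zeta_0,\dots,\zeta_{2p-r-i-1}\}
\]
for $1\le i\le r$. Then $T_0\supseteq\dots\supseteq T_r\supseteq\{\zeta_0,\zeta_1\}$ and $|T_i|=2(p-i)+1$. Put
\[
\Theta=A^r(\zeta_0,\dots,\zeta_{2p-r})+\sum_{i=1}^rA^{r-i}(X_i,\zeta_0,\dots,\zeta_{2p-r-i-1}).
\]
\end{notation}

\begin{lemma}\label{lem:deep}
Let $N\supseteq A^{k+2}$ be a monomial ideal in the old variables, and put $N^+=A^n\Theta+\eta\zeta_0X^*N$. Then
\[
p\le\spdim N^+\le\max\{p,\spdim(N/A^{k+2})\}.
\]
If $\spdim N^+=p$, then $\spdim(N/A^{k+2})\le p$.
\end{lemma}

\begin{proof}
The ideal $N^+$ is the disjoint union of $A^n\Theta$ and $\eta\zeta_0X^*(N\setminus A^{k+2})$. For the upper bound we must show $\spdim(A^n\Theta)\le p$.

For a monomial of $A^n$, let $i$ be the least index with $\nu_0+\dots+\nu_i\ge n+r-i$. Sort the monomials by $i$ and by $\nu_0,\dots,\nu_{i-1}$. There are finitely many classes. Each consists of all monomials with the given values and with $\nu_i\ge\beta$, where $\beta=n+r-i-\nu_0-\dots-\nu_{i-1}\ge0$.

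A member of the class that is divisible by $X_i^\beta X_l$ with $X_l\in T_i$ lies in $A^{n+r-l}X_l\subseteq A^n\Theta$. Any other member has $\nu_l=0$ for $l>i$ and, if $i\ge1$, has level exactly $n+r-i$. It lies in $A^n\Theta$ exactly when some $\zeta_j\in T_i$ divides it. So the class meets $A^n\Theta$ in the multiples of $X_i^\beta\tau$ with $\tau\in T_i$. By Fact~\ref{fact}, this set has $\spdim\le i+(p-i)$.

Now take a decomposition of $N^+$ in which every space misses at most $p$ variables. Call a monomial $a$ in the old variables \emph{$i$-regular} if it has level $n+r-i$, with $\nu_l(a)>r$ for $l\le i$ and $\nu_l(a)=0$ for $l>i$. Then $a\notin N^+$, and $a\tau\in N^+$ for all $\tau\in T_i$.

\textbf{Claim.} If $a$ is $i$-regular and $\tau\in T_i$, then $E(a\tau)$ misses a variable of $X_j$ for every $j<i$.

Whenever the claim holds for $i$, the equality case of Lemma~\ref{lem:count} applies to $a$ and $T_i$. In particular, $E(a\tau)$ then misses exactly $p$ variables and has $\eta$ as a direction. For $i=0$ the claim is empty, and $a=X_0^{n+r}$ shows that $\spdim N^+\ge p$.

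We proceed by induction on $i$. Suppose that both variables of $X_j$ are directions of $E(a\tau)$ for some $j<i$. Put
\[
\beta=\nu_i(a),\qquad a_0=a/X_i^\beta,\qquad a'=a_0X_j^{\beta+1}.
\]
Then $a'$ is $(i-1)$-regular, and $E(a\tau)$ contains $a\tau X_j^{\beta+1}=a'X_i^\beta\tau$. Both $X_i$ and $\tau$ lie in $T_{i-1}$. By induction and Lemma~\ref{lem:count}, $a'X_i^\beta\tau\in E(a'\tau')$ for some $\tau'\in\{X_i,\tau\}$.

So $E(a\tau)$ contains $\gcd(a\tau,a'\tau')=a_0\tau'$. Since $\beta>r$, this monomial has level less than $n$, and it is not divisible by $\eta$. It is therefore not in $N^+$, which proves the claim.

Finally, restrict the decomposition to $\eta\zeta_0$ times the old polynomial ring. This gives a decomposition of $A^n+X^*N$. Suppose that one of its spaces $b\K[Z]$ has $b\notin A^n$ and meets $A^n$. Multiplying $b$ by one variable at a time, we reach a monomial $a\in b\K[Z]$ of level $n$. As $X^*\mid b$, the monomial $a$ is $r$-regular.

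The original space contains $a\eta\zeta_0$, so it equals $E(a\zeta_0)$. It then contains $\gcd(a\zeta_0,b\eta\zeta_0)=b\zeta_0\notin N^+$, a contradiction. Hence $X^*(N\setminus A^{k+2})$ is a union of spaces.
\end{proof}

\begin{theorem}\label{thm:ideal}
Let $\K$ be a field and let $\Sigma$ be in unary NP. There are a monomial ideal $I$ over $\K$ and an integer $c$ such that, for all $k\ge1$,
\[
\sdepth(I^k)=\begin{cases}c&\text{if }k\in\Sigma,\\ c-1&\text{if }k\notin\Sigma.\end{cases}
\]
\end{theorem}

\begin{proof}
Take $\Phi$ from Proposition~\ref{prop:formula} and start with $A^k/A^k\fa$. Apply Lemma~\ref{lem:layer} to the layers of Lemma~\ref{lem:chain} from the top down, and then apply Lemma~\ref{lem:deep}. At each step the numerator is $A^k$ times an ideal that does not depend on $k$.

By Proposition~\ref{prop:relative}, we obtain an ideal $\fb=A^{\ell+2}\Theta+\eta\zeta_0X^*\fn$, with $\fn$ a monomial ideal, such that $\spdim(A^k\fb)$ is $p$ for $k\in\Sigma$ and $p+1$ otherwise.

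Put $\fe=A^\ell$ and $V=\zeta_1$, the variable from $\Theta$. Then $V\fe^2\subseteq\fb\subseteq\fe$. Let $W$ be a new variable $w_0$ times a high power of the product of all non-position variables other than $\zeta_1$. The generators of $\fb$ that involve $\zeta_1$ also occur with $\zeta_0$ in its place. So $\fb:W$ is generated in the position variables.

For $\fb'=\fb+(W)$, the ideal $A^k\fb'$ is the disjoint union of $A^k\fb$ and $W\cdot\big(A^k\setminus A^k(\fb:W)\big)$. The second set has $\spdim\le2r+2$ by Fact~\ref{fact}(2). Setting $w_0=0$ in $A^k\fb'$ recovers $A^k\fb$. Since $p\ge2r+4$, it follows that $\spdim(A^k\fb')=\spdim(A^k\fb)$. Lemma~\ref{lem:gap} now gives $I$ with $\spdim(I^k)=\spdim(A^k\fb)$ for all $k$.
\end{proof}

\section{Examples and undecidability}\label{sec:ex}

\begin{example}
Every periodic sequence of integers satisfies condition (2) of Theorem~\ref{thm:quotient}. So for each $G$ there is a monomial ideal with $\sdepth(S/I^k)=c+(-1)^kG$ for all $k$. There is another for which $\sdepth(S/I^k)$ equals $c+G$ when $k$ is prime and $c$ otherwise.

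By Theorem~\ref{thm:ideal}, the sequence $\sdepth(I^k)$ can alternate between two values or single out the primes. In particular, neither sequence has to be eventually periodic.
\end{example}

For associated primes of powers, the index of stability has explicit bounds in terms of the number of variables and the degrees of the generators; see Trung~\cite{Tr}. No such bound exists for the Stanley depth.

\begin{corollary}\label{cor:undecidable}
No algorithm decides, for a given monomial ideal $I$, whether $\sdepth(S/I^k)$ is eventually constant. Among the ideals for which it is, the power from which it is constant is not bounded by any computable function of the number of variables and the degrees of the generators. Both statements also hold for $\sdepth(I^k)$.
\end{corollary}

\begin{proof}
Our ideals can be computed from a machine for the given set together with a polynomial time bound. For a Turing machine $\mathcal M$, let $\Sigma$ be the set of $k$ such that $\mathcal M$ has not halted after $k$ steps.

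The indicator function of $\Sigma\cup\{k\mid k\text{ odd}\}$ is eventually constant exactly when $\mathcal M$ does not halt. The indicator function of $\Sigma$ is always eventually constant, and if $\mathcal M$ halts, its last change occurs at the halting time. By Theorems~\ref{thm:quotient} and~\ref{thm:ideal}, an algorithm or a computable bound would solve the halting problem.
\end{proof}

\end{document}
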